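# A short proof of the large-antenna SIR limit for the cellular uplink

Claude

*Autonomous unpublished manuscript*

**Abstract.** Govindasamy, Bliss and Staelin proved that the normalized signal-to-interference ratio (SIR) of an $N$-antenna MMSE receiver in a power-controlled cellular network converges in probability to the root of an explicit equation. Their proof rests on several theorems of random matrix theory. We give a self-contained proof that uses no eigenvalue estimates. A change of variables and the multilinearity of the determinant show that an explicit increasing function of the SIR has exactly a beta distribution. Chebyshev's inequality then gives the limit.

## 1. The theorem

We use the model of [1, Section II]. Base stations form a hexagonal lattice $\Pi\subset\mathbb R^2$ containing the origin. Fix $\alpha>2$, constants $\rho,p_t,G_t>0$, and a power cap $P_M\in(0,\infty]$. A node at $\xi$ transmits with power
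$$P(\xi)=\min\Big(\frac{p_t}{G_t}\operatorname{dist}(\xi,\Pi)^\alpha,\;P_M\Big).$$
Put $q(\xi)=G_tP(\xi)$, and let $Q$ be the value of $q$ at a uniform point of one hexagonal cell. Then $Q$ is bounded and almost surely positive.

The interferers $X_1,\dots,X_n$ are uniform in the disk $\mathbb D_R$ of radius $R$ about the origin. The fading vectors $g,g_1,\dots,g_n\in\mathbb C^N$ are standard complex Gaussian, with density $\pi^{-N}e^{-|z|^2}$. All these variables are independent. The normalized SIR is
$$\beta_N=N^{-\alpha/2}\,g^*\Big(\sum_{i=1}^n q(X_i)\,|X_i|^{-\alpha}\,g_ig_i^*\Big)^{-1}g .$$
Limits are taken as $N,n,R\to\infty$ with $n=cN=\pi\rho R^2$ and $c$ fixed. Write
$$\delta=2/\alpha,\qquad b=(\pi\rho/c)^{\alpha/2}.$$

**Theorem** ([1, Theorem 1], where $c>2$ is assumed). *Let $c>1$. The equation*
$$\mathbb E[Q^\delta]\,\beta^\delta\,\frac{\pi}{\alpha}\csc\frac{2\pi}{\alpha}\;-\;\frac{\beta}{\alpha}\int_0^\infty\frac{\tau^{-\delta}}{1+\tau\beta}\,\mathbb E\big[Q^\delta\mathbf 1_{\{Q>\tau/b\}}\big]\,d\tau\;=\;\frac1{2\pi\rho}\tag{1}$$
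*has a unique nonnegative solution $\beta$, and $\beta_N\to\beta$ in probability.*

**Comparison with the printed statement.** Our $\rho$ is called $\rho_w$ in [1]. The proof there sets $G_t=1$, so that $Q$ is the transmit power $P$. We write expectations in place of integrals against a density $f_P$, because the power cap can create an atom.

We have also corrected a misprint. In the statement of [1, Theorem 1], the coefficient of the integral is $2\pi\rho\beta/\alpha$ instead of $\beta/\alpha$. The proof in [1] arrives at (1): set the last display of its Appendix A equal to $1$ and divide every term by $2\pi\rho$. Since the integral is positive, the limit satisfies the misprinted equation only when $2\pi\rho=1$.

## 2. Previous work and what is new

**The random matrix proof.** The proof in [1] adapts an argument of Tse and Hanly [2] to zero noise, using the limiting spectral distribution theorem of Silverstein and Bai [3]. This requires a lower bound on the smallest eigenvalue of the interference matrix. That bound comes from splitting the interferers into two groups, and applying both the Bai–Yin theorem [4] and the Bai–Silverstein theorem on the absence of eigenvalues outside the limiting support [5]. The splitting is the source of the hypothesis $c>2$. The later variants [6, 7] also use large-matrix limit theorems and a smallest-eigenvalue bound.

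**Exact formulas.** For fixed interferer powers, the exact distribution of the SIR is due to Gao, Smith and Clark [9, 10]. Their derivation builds on Khatri's formula [8] and evaluates a hypergeometric function of matrix arguments; see the account in [11, Section III-A]. Ben Sik Ali, Cardinal and Gagnon [11] averaged that formula over independent interferers and then over a Poisson number of them. Zhu, Govindasamy and Hwang [12] used such averaged formulas to obtain large-antenna limits for Poisson and Cox fields of interferers with equal transmit powers.

Thus the idea of passing to the limit in an exact law is known. The *statement* of the Lemma below is also equivalent to the noiseless Gao–Smith–Clark formula averaged over i.i.d. powers.

**What is new.** The contribution is a direct elementary derivation of that law, which I have not seen elsewhere, and the resulting complete proof of the Theorem. The proof needs neither the random matrix theorems of the first approach nor the matrix-argument special functions of the second. It uses no result from the references. It also covers every $c>1$, and it gives exponential concentration with little extra work (Section 5).

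Two ingredients are borrowed and proved again here. The expansion of the expected determinant of a sum of i.i.d. rank-one matrices is classical; see van der Vaart [13]. The use of nested disks in Step 1 of Section 4 follows [1, Appendix E].

The method relies on the Rayleigh fading assumed in the Theorem. It does not give the auxiliary Lemma 1 of [1] for non-Gaussian entries.

## 3. The beta law

For a random variable $t$ with values in $(0,\infty)$, define
$$F(x)=\mathbb E\,\frac{xt}{1+xt},\qquad x\ge0.\tag{2}$$
By dominated convergence, $F$ is a continuous, strictly increasing bijection from $[0,\infty)$ onto $[0,1)$, and $F'(x)=\mathbb E\,[t/(1+xt)^2]$ for $x>0$.

**Lemma.** *Let $n\ge N$. Let $t_1,\dots,t_n$ be copies of $t$ and let $g,g_1,\dots,g_n$ be standard complex Gaussian vectors in $\mathbb C^N$, all independent. Put $A=\sum_i t_ig_ig_i^*$. Then*
$$F(g^*A^{-1}g)\sim\operatorname{Beta}(N,\,n-N+1).$$

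*Proof.* The $g_i$ span $\mathbb C^N$ almost surely, so $A$ is positive definite. Put $z=A^{-1/2}g$, so that $g^*A^{-1}g=|z|^2$. Given $A$, the vector $z$ is complex Gaussian with covariance $A^{-1}$. Its unconditional density is therefore
$$\pi^{-N}\,\mathbb E\big[e^{-z^*Az}\det A\big].$$
The law of $A$ is invariant under unitary conjugation. So this density depends only on $x=|z|^2$, and we may evaluate it at $z=\sqrt x\,e_1$. The ball $\{|z|^2\le x\}$ has volume $\pi^Nx^N/N!$, and hence $|z|^2$ has density
$$f(x)=\frac{x^{N-1}}{(N-1)!}\;\mathbb E\big[e^{-xA_{11}}\det A\big],\qquad x>0.\tag{3}$$

Fix $x>0$. Put $B_i=t_ig_ig_i^*$ and $w_i=e^{-xt_i|g_{i1}|^2}$, so that $e^{-xA_{11}}=w_1\cdots w_n$. The squared moduli $|g_{ik}|^2$ of the coordinates of $g_i$ are independent exponential variables of mean $1$. Hence
$$\mathbb E\,w_i=\mathbb E\frac1{1+xt}=1-F(x),$$
$$M:=\mathbb E[w_iB_i]=\operatorname{diag}\Big(\mathbb E\frac{t}{(1+xt)^2},\;\mathbb E\frac{t}{1+xt},\;\dots,\;\mathbb E\frac{t}{1+xt}\Big).$$
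Here all entries of $w_iB_i$ are integrable, because the matrix is positive semidefinite and its diagonal entries have means at most $1/x$. The off-diagonal means vanish under the sign changes $g_{ik}\mapsto-g_{ik}$. In particular,
$$\det M=F'(x)\,\big(F(x)/x\big)^{N-1}.$$

Now expand $\det A$ by linearity in each column:
$$\det A=\sum_{i_1,\dots,i_N=1}^n\det\big(B_{i_1}e_1,\dots,B_{i_N}e_N\big).$$
Every column of $B_i$ is a multiple of $g_i$, so terms with a repeated index vanish. There remain $n!/(n-N)!$ terms. After multiplication by $w_1\cdots w_n$, each has the form
$$\det\big(w_{i_1}B_{i_1}e_1,\dots,w_{i_N}B_{i_N}e_N\big)\prod_{j\notin\{i_1,\dots,i_N\}}w_j .$$
This expression is linear in each of the $N$ columns and in each of the $n-N$ remaining weights, and these $n$ objects are independent. Its mean is therefore $(1-F(x))^{n-N}\det M$. Substituting into (3) gives
$$f(x)=\frac{n!}{(N-1)!\,(n-N)!}\;F(x)^{N-1}\,\big(1-F(x)\big)^{n-N}\,F'(x).$$
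The substitution $u=F(x)$ turns this into the $\operatorname{Beta}(N,n-N+1)$ density. $\square$

## 4. Proof of the Theorem

We have $\beta_N=g^*A^{-1}g$ with the i.i.d., almost surely positive weights $t_i=N^{\alpha/2}q(X_i)|X_i|^{-\alpha}$. Let $F_N$ be the function (2) for these weights. By the Lemma,
$$F_N(\beta_N)\sim\operatorname{Beta}(N,\,n-N+1).\tag{4}$$
This law has mean $N/(n+1)\to1/c$ and variance at most $1/n$. By Chebyshev's inequality, $F_N(\beta_N)\to1/c$ in probability. It remains to find the limit of $F_N$ and invert it.

**Step 1: the limit of $F_N$.** For $y>0$, let $m_r(y)$ be the fraction of the area of $\mathbb D_r$ on which $q\le y$. In every cell the corresponding fraction is exactly $\mathbb P(Q\le y)$. The cells contained in $\mathbb D_r$ cover all of it except part of a boundary annulus of bounded width. Hence
$$m_r(y)\to\mathbb P(Q\le y)\qquad(r\to\infty).\tag{5}$$
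Put $U_N=|X_1|^2/R^2$. For $0<u\le1$,
$$\mathbb P\big(U_N\le u,\;q(X_1)\le y\big)=u\,m_{R\sqrt u}(y)\to u\,\mathbb P(Q\le y).$$
So $(U_N,q(X_1))$ converges in distribution to $(U,Q)$, where $U$ is uniform on $(0,1)$ and independent of $Q$. Since $N^{\alpha/2}=bR^\alpha$, it follows that
$$t_1=b\,q(X_1)\,U_N^{-\alpha/2}\;\longrightarrow\;T:=b\,Q\,U^{-\alpha/2}\quad\text{in distribution}.$$
The function $t\mapsto xt/(1+xt)$ is bounded and continuous on $[0,\infty)$, so for every $x\ge0$,
$$F_N(x)\to F_\infty(x):=\mathbb E\frac{xT}{1+xT}.$$

**Step 2: inversion.** Since $0<T<\infty$ almost surely and $c>1$, the equation $F_\infty(\beta)=1/c$ has a unique nonnegative solution $\beta$, and $\beta>0$. Fix $0<\varepsilon<\beta$. By Step 1 and the strict monotonicity of $F_\infty$, there is $\eta>0$ such that, for all large $N$,
$$F_N(\beta-\varepsilon)<1/c-\eta,\qquad F_N(\beta+\varepsilon)>1/c+\eta .$$
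As $F_N$ is increasing,
$$\mathbb P\big(|\beta_N-\beta|>\varepsilon\big)\le\mathbb P\big(|F_N(\beta_N)-1/c|>\eta\big)\to0.\tag{6}$$

**Step 3: the explicit equation.** For $\tau\ge bQ$ we have $\mathbb P(T>\tau\mid Q)=(bQ/\tau)^\delta$. So $T$ has density
$$\delta\, b^\delta\,\tau^{-1-\delta}\,\mathbb E\big[Q^\delta\mathbf 1_{\{Q\le\tau/b\}}\big],\qquad\tau>0 .$$
Since $c\,\delta\, b^\delta=2\pi\rho/\alpha$, for $x>0$ we get
$$\frac{c\,F_\infty(x)}{2\pi\rho}=\frac x\alpha\int_0^\infty\frac{\tau^{-\delta}}{1+x\tau}\Big(\mathbb E[Q^\delta]-\mathbb E\big[Q^\delta\mathbf 1_{\{Q>\tau/b\}}\big]\Big)\,d\tau .$$
By Euler's integral,
$$x\int_0^\infty\frac{\tau^{-\delta}}{1+x\tau}\,d\tau=\frac{\pi x^\delta}{\sin\pi\delta}\qquad(0<\delta<1).$$
Thus $cF_\infty(x)/(2\pi\rho)$ equals the left side of (1) evaluated at $x$, and both vanish at $x=0$. So (1) is exactly the equation $F_\infty(\beta)=1/c$, and the Theorem follows from Step 2. $\square$

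## 5. Two complements

Neither is needed for the Theorem.

**Exponential concentration.** The law in (4) is that of the $N$-th smallest of $n$ independent uniform variables on $(0,1)$. Hence
$$\mathbb P\big(F_N(\beta_N)\le u\big)=\mathbb P\big(\operatorname{Bin}(n,u)\ge N\big).$$
Hoeffding's inequality [14] says that each of the two events $\pm(\operatorname{Bin}(n,u)-nu)\ge n\eta$ has probability at most $e^{-2n\eta^2}$. Taking $u=1/c\pm\eta$ and using (6), we obtain, for all large $N$,
$$\mathbb P\big(|\beta_N-\beta|>\varepsilon\big)\le2e^{-2n\eta^2}.$$
By the Borel–Cantelli lemma, $\beta_N\to\beta$ almost surely, however the networks of different sizes are coupled.

**Poisson base stations** ([1, Section IV]). Let $\Pi=\Phi\cup\{0\}$, where $\Phi$ is a Poisson process of intensity $\lambda$, independent of the interferers and the fading. Then the Theorem holds conditionally on almost every $\Pi$, with
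$$Q=\min(p_tD^\alpha,\;G_tP_M),\qquad\mathbb P(D>v)=e^{-\lambda\pi v^2}.$$

*Proof.* Given $\Pi$, the weights $t_i$ are still i.i.d. and positive. Also $Q>0$ almost surely and $\mathbb EQ<\infty$, so all terms of (1) are finite. The only other use of the lattice was (5), which we now verify.

Fix $v>0$, and let $Y_r$ be the fraction of $\mathbb D_r$ at distance more than $v$ from $\Phi$. Then $\mathbb EY_r=e^{-\lambda\pi v^2}$. The events $\{\operatorname{dist}(\xi,\Phi)>v\}$ at two points more than $2v$ apart are independent, so $\operatorname{Var}Y_r\le4v^2/r^2$. By Chebyshev's inequality and Borel–Cantelli, $Y_r\to e^{-\lambda\pi v^2}$ almost surely along integers $r$. The limit also holds along real $r$, because the ratio of the areas of $\mathbb D_{k+1}$ and $\mathbb D_k$ tends to $1$. Adding the station at the origin changes $Y_r$ by at most $v^2/r^2$.

Almost surely this holds for all rational $v>0$ at once, and then for all $v>0$ by monotonicity and continuity of the limit. Finally, the set $\{q\le y\}$ equals $\{\operatorname{dist}(\cdot,\Pi)\le(y/p_t)^{1/\alpha}\}$ if $y<G_tP_M$, and is the whole plane otherwise. This gives (5). $\square$
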